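\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sfl}{sf}

\begin{document}
\title[Eigenvalue counting and second-order bulk-boundary correspondence]
{Eigenvalue counting and bulk-boundary correspondence for inversion-symmetric second-order topological insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
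We give an elementary proof of Hayashi's bulk-hinge and bulk-corner correspondences for second-order topological insulators with inversion symmetry.
The proof counts the eigenvalues of a large finite square modulo two, by means of two trace identities.
It needs no $K$-theory and no matrix factorization, and it applies to all continuous symbols.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the relation between the bulk parity eigenvalues of an inversion-symmetric insulator and its states at corners or hinges.
We show that this relation follows from counting the eigenvalues of finite Hermitian matrices.

A second-order topological insulator is gapped in the bulk and on its boundaries of codimension one, while it carries protected states in codimension two \cite{BBH17,Sch18}.
A crystalline symmetry can make the presence of these states a property of the bulk alone \cite{Gei18}.
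In the case of inversion, the relevant bulk quantity is a $\Z/4$-valued symmetry-based indicator, which counts the occupied states of odd parity at the invariant momenta \cite{PVW17,KPVW18}.
Takahashi--Tanaka--Murakami \cite{TTM20a,TTM20b} formulated its correspondence with hinge states.
They derived it by a physical argument, following the even and odd states of a finite sample as the boundary condition is varied.

On the mathematical side, corner and hinge states are measured by the indices and spectral flows of quarter-plane Toeplitz operators \cite{Hay18,Hay19}.
Polo Ojito--Prodan--Stoiber \cite{OPS25} obtained higher-order correspondences, including the one for inversion in three dimensions, from a spectral sequence in the equivariant $K$-theory of groupoid $C^*$-algebras.
Hayashi \cite[Theorems~3.5 and 4.4]{Hay25} proved that half of the indicator equals, modulo two, the sum of the invariants of two adjacent hinges or corners.
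That proof extends the symbol by Wiener--Hopf factorization, applies the index theorem of \cite{Hay23}, and computes generators of several equivariant $K$-groups together with the maps between them.
The two-dimensional case also requires $K_\pm$-theory.

Here we prove both theorems of \cite{Hay25} directly (Theorems~\ref{thm3D} and \ref{thm2D}), and without the rationality assumption made there.
We restrict a two-dimensional Hamiltonian to a large square and let $P$ be the projection onto the eigenvectors below a given energy in the gap.
If $\cI$ is the inversion operator, then
\[
	\rank P \equiv \Tr(\cI P) \pmod 2 .
\]
The right-hand side depends only on a neighborhood of the center of the square, and it is given by the bulk parities.
The left-hand side changes, as the energy moves through the gap, only at the eigenvalues contributed by the four corners.
Both assertions come from one lemma (Lemma~\ref{lemtrace}), which rests on the fact that a short lattice path cannot travel far.

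The ideas behind this argument have precedents.
The closest is the parity count of \cite{TTM20a,TTM20b}.
The parity of $\rank P$ underlies the filling anomaly of the physics literature \cite{BLH19,HAY19}, and hinge states are described as a pumping of corner charge between the two invariant planes in \cite{vMO18,WB18}.
Mondragon-Shem--Hughes \cite{MH19} observed that $\Tr(\cI P)$ is localized at the inversion centers and related it to the parity eigenvalues of a periodic sample.
Our second trace identity is a rough form of the Szeg\H{o}-type asymptotics with corner terms in \cite{Die17,Pfi18}.
Its consequence for eigenvalues is akin to the splitting of the singular values of Toeplitz matrices \cite{Bot97,Sir26}.
Polynomial approximation is a classical way to localize functions of band matrices \cite{DMS84}.
Our contribution is to combine these ideas into a short and complete proof for the quarter-plane invariants.
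None of the results just mentioned is assumed.

Apart from textbook analysis, we use only the Fredholm criterion of Douglas--Howe and the basic properties of spectral flow, which are already needed to define the invariants.
As in \cite{Hay25}, the boundary models are compressions of the bulk Hamiltonian.
We do not treat the more general boundary conditions of \cite{OPS25}, and the method does not compute any $K$-group.

The paper is arranged as follows.
Sect.~\ref{Sect2} fixes the notation and establishes the counting results for finite squares.
The three-dimensional theorem is proved in Sect.~\ref{Sect3} and the two-dimensional one in Sect.~\ref{Sect4}.
Sect.~\ref{Sect5} gives examples that can be checked by hand.

\section{Preliminaries}
\label{Sect2}
All symbols in this section have two variables.
We write $\T$ for the unit circle, $\sigma(A)$ for the spectrum of $A$, and $|x|$ for the maximum norm of $x \in \Z^2$.

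\subsection{Toeplitz operators}
\label{Sect2.1}
Let $H \colon \T^2 \to M(N,\C)$ be continuous with Hermitian values, and let $\widehat{H}(x)$, $x \in \Z^2$, be its Fourier coefficients.
The bulk operator $M_H$ on $l^2(\Z^2,\C^N)$ has the block entries $\widehat{H}(x-y)$.
For $\Omega \subset \Z^2$, we denote its compression to $l^2(\Omega,\C^N)$ by $H_\Omega$.
Thus $\|H_\Omega\| \le \|H\|_\infty$.
With the labels of \cite{Hay25}, the half-plane operators $H^1, H^2, H^3, H^4$ are the compressions to
\[
	\Z_{\ge0}\times\Z, \quad \Z\times\Z_{\ge0}, \quad \Z_{\le0}\times\Z, \quad \Z\times\Z_{\le0},
\]
and the quarter-plane operators $H^a, H^b, H^c, H^d$ are the compressions to
\[
	\Z_{\ge0}\times\Z_{\ge0}, \quad \Z_{\le0}\times\Z_{\ge0}, \quad \Z_{\le0}\times\Z_{\le0}, \quad \Z_{\ge0}\times\Z_{\le0}.
\]
We collect the four corners into one operator,
\[
	C = H^a \oplus H^b \oplus H^c \oplus H^d .
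\]

We call $H$ {\em gapped} if $H^1, \ldots, H^4$ are invertible.
Then $M_H$ is invertible as well, since every finitely supported vector can be translated into a half plane.
The number of negative eigenvalues of $H(z,w)$ is therefore a constant, which we denote by $n$.
By the theorem of Douglas--Howe \cite{DH71}, a quarter-plane operator is Fredholm when the two adjacent half-plane operators are invertible.
Hence a gapped $H$ admits $\delta>0$ such that
\begin{equation}
\label{gap}
	M_H - \lambda \text{ is invertible and } C - \lambda \text{ is Fredholm for all } \lambda \in [-\delta,\delta].
\end{equation}
In particular, $C$ has finitely many spectral values in $[-\delta,\delta]$, each an eigenvalue of finite multiplicity.
For a continuous family of gapped symbols over a compact set, one $\delta$ serves for the whole family.

Fix a Hermitian unitary matrix $I \in M(N,\C)$ and set $(\cI\varphi)_x = I\varphi_{-x}$.
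Comparing matrix entries gives
\begin{equation}
\label{flip}
	\cI H_\Omega \cI = (H^\vee)_{-\Omega}, \qquad \text{where } H^\vee(z,w) = I H(\bar z,\bar w) I .
\end{equation}
We call $H$ {\em inversion-symmetric} if $H^\vee = H$.
In this case $I$ commutes with $H(\Gamma)$ for each $\Gamma \in \{\pm1\}^2$.
We write $n_\pm(\Gamma)$ for the multiplicity of the eigenvalue $\pm1$ of $I$ on the negative spectral subspace of $H(\Gamma)$, so that $n_+(\Gamma)+n_-(\Gamma)=n$ when $H$ is gapped.

\subsection{Spectral flow}
We recall the definition of Phillips \cite{Phi96}.
Let $A(\theta)$, $\alpha\le\theta\le\beta$, be a norm-continuous path of bounded self-adjoint operators such that $A(\theta)-\lambda$ is Fredholm for $\lambda\in[-\delta,\delta]$.
By compactness, there are a subdivision $\alpha=\theta_0<\cdots<\theta_m=\beta$ and levels $\lambda_1,\ldots,\lambda_m\in(0,\delta)$ with $\pm\lambda_k\notin\sigma(A(\theta))$ for all $\theta\in[\theta_{k-1},\theta_k]$.
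Then
\begin{equation}
\label{defsf}
	\sfl(A;[\alpha,\beta]) = \sum_{k=1}^m \bigl( r(\theta_k,\lambda_k) - r(\theta_{k-1},\lambda_k) \bigr),
	\quad r(\theta,\lambda)=\rank 1_{[0,\lambda]}(A(\theta)).
\end{equation}
This integer does not depend on the choices.
It is additive under concatenation and direct sums, changes sign when the path is reversed, and is a homotopy invariant of loops.

\subsection{Traces on finite squares}
For an integer $L\ge1$, let $\Lambda_L=\{x\in\Z^2 : |x|\le L\}$ and $H_L=H_{\Lambda_L}$.
The lines $x_1=\frac12$ and $x_2=\frac12$ cut $\Lambda_L$ into four rectangles, each containing one vertex of the square.
Translate each rectangle so that this vertex goes to the origin.
We obtain one rectangle in each of the four quarter planes.
For instance, $[-L,0]^2$ becomes $[0,L]^2$, in the quarter plane of $H^a$.
On the Hilbert space of $C$, let $\chi_L$ be the projection onto the sites of these four translated rectangles.
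It has rank $N(2L+1)^2$ and tends strongly to $1$ as $L\to\infty$.

We say that $H$ has {\em range at most} $R$, where $R\geq 1$, if $\widehat H(x)=0$ for $|x|>R$.

\begin{lemma}
\label{lemtrace}
Let $H$ have range at most $R$ and satisfy $\|H\|_\infty\le1$.
For every smooth function $f\colon\R\to\R$,
\begin{align}
	\Tr\bigl(\cI f(H_L)\bigr) &= \frac14\sum_{\Gamma\in\{\pm1\}^2}\Tr\bigl(I f(H(\Gamma))\bigr)+O(L^{-1}), \label{center}\\
	\Tr f(H_L) &= \Tr\bigl(\chi_L f(C)\bigr)+O(L^{-1}), \label{corner}
\end{align}
with constants depending only on $f$, $N$ and $R$.
\end{lemma}

\begin{proof}
We first show that both formulas hold without error when $f(\lambda)=\lambda^k$ and $kR\le L$.
The $(x,y)$ entry of $(H_\Omega)^k$ is the sum of the products
\[
	\widehat H(u_0-u_1)\widehat H(u_1-u_2)\cdots\widehat H(u_{k-1}-u_k)
\]
over all paths $x=u_0,u_1,\ldots,u_k=y$ in $\Omega$ whose steps have length at most $R$.
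Such a path has total length at most $L$.

The left-hand side of (\ref{center}) is a sum over the paths in $\Lambda_L$ from $-x$ to $x$, with $x$ arbitrary.
Every point $u$ of a path in $\Z^2$ from $-x$ to $x$ satisfies $2|u|\le|u+x|+|u-x|\le L$.
The restriction to $\Lambda_L$ can therefore be dropped.
With $F(z,w)=H(z,w)^k$, we get
\[
	\Tr\bigl(\cI (H_L)^k\bigr)=\sum_{x\in\Z^2}\Tr\bigl(I\widehat F(-2x)\bigr)=\frac14\sum_{\Gamma\in\{\pm1\}^2}\Tr\bigl(IF(\Gamma)\bigr),
\]
because averaging a Laurent polynomial over $\{\pm1\}^2$ keeps exactly the terms in which both exponents are even.

The left-hand side of (\ref{corner}) is a sum over closed paths in $\Lambda_L$.
A closed path stays within distance $L/2$ of its starting point.
If it starts in one of the four rectangles, it cannot reach the two sides of the square that are disjoint from this rectangle.
It then lies in $\Lambda_L$ if and only if its translate lies in the corresponding quarter plane.
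Summing over the starting points gives $\Tr (H_L)^k=\Tr(\chi_L C^k)$.

Now let $f$ be smooth.
The function $f(\cos\phi)$ has a cosine series $\sum_k c_k\cos k\phi$ with $c_k=O(k^{-4})$, and $\cos k\phi$ is a polynomial of degree $k$ in $\cos\phi$.
The terms with $k\le L/R$ thus give a polynomial $p$ of degree at most $L/R$ with $\sup_{[-1,1]}|f-p|=O(L^{-3})$.
Both formulas are exact for $p$.
Replacing $p$ by $f$ changes each side by at most $N(2L+1)^2\sup_{[-1,1]}|f-p|=O(L^{-1})$.
\end{proof}

\subsection{Counting eigenvalues}
Let $\nu_L(\lambda)$ be the number of eigenvalues of $H_L$ below $\lambda$, counted with multiplicity.

\begin{proposition}
\label{propcount}
Let $H$ be as in Lemma~\ref{lemtrace}, suppose that it is gapped, and take $\delta$ as in \textup{(\ref{gap})}.
Let $\lambda\le\lambda'$ be points of $(-\delta,\delta)\setminus\sigma(C)$.
The following hold for all sufficiently large $L$.
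\begin{enumerate}
\item[(i)] $\lambda\notin\sigma(H_L)$. How large $L$ must be for this depends only on $N$, $R$, $\delta$, $\lambda$ and a positive lower bound for the distance from $\lambda$ to $\sigma(C)$.
\item[(ii)] $\nu_L(\lambda')-\nu_L(\lambda)=\rank 1_{[\lambda,\lambda']}(C)$.
\item[(iii)] If $H$ is inversion-symmetric, then $\sum_{\Gamma}n_-(\Gamma)$ is even and
\[
	\nu_L(\lambda)\equiv n-\frac12\sum_{\Gamma\in\{\pm1\}^2}n_-(\Gamma)\pmod 2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ such that $J=[\lambda-\varepsilon,\lambda+\varepsilon]$ lies in $[-\delta,\delta]$ and $\lambda$ has distance more than $2\varepsilon$ from $\sigma(C)$.
Take a smooth $g\ge0$ that equals $1$ on $J$ and is supported in $[\lambda-2\varepsilon,\lambda+2\varepsilon]$.
Then $g(C)=0$, so $\Tr g(H_L)=O(L^{-1})$ by (\ref{corner}).
As soon as this trace is less than $1$, the matrix $H_L$ has no eigenvalue in $J$.
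This proves (i).

Let $f_\lambda$ be a smooth function equal to $1$ to the left of $J$ and to $0$ to the right of $J$.
For large $L$, the operators $f_\lambda(H_L)$, $f_\lambda(C)$ and $f_\lambda(H(\Gamma))$ are all spectral projections for $(-\infty,\lambda)$.
Define $f_{\lambda'}$ in the same way and apply (\ref{corner}) to $f_{\lambda'}-f_\lambda$.
We find
\[
	\nu_L(\lambda')-\nu_L(\lambda)=\Tr\bigl(\chi_L 1_{[\lambda,\lambda']}(C)\bigr)+O(L^{-1}).
\]
The projection $1_{[\lambda,\lambda']}(C)$ has finite rank, and the right-hand side tends to this rank.
A convergent sequence of integers is eventually equal to its limit, which proves (ii).

In (iii), the involution $\cI$ commutes with the projection $f_\lambda(H_L)$ by (\ref{flip}).
Hence $\Tr(\cI f_\lambda(H_L))$ is a sum of $\nu_L(\lambda)$ numbers $\pm1$, and so it is an integer congruent to $\nu_L(\lambda)$ modulo $2$.
By (\ref{center}), it tends to
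\[
	\frac14\sum_\Gamma\bigl(n_+(\Gamma)-n_-(\Gamma)\bigr)=n-\frac12\sum_\Gamma n_-(\Gamma).
\]
This limit is therefore an integer, and it is attained for all large $L$.
\end{proof}

\section{Bulk-hinge correspondence}
\label{Sect3}
We now treat three-dimensional systems, regarding them as loops of two-dimensional ones.

\subsection{Setup}
Let $H\colon\T^3\to M(N,\C)$ be continuous with Hermitian values, and suppose that
\[
	I H(z,w,t) I=H(\bar z,\bar w,\bar t).
\]
For $t\in\T$, we write $H(t)$ for the two-variable symbol $H(\cdot,\cdot,t)$, and $H^i(t)$, $H^j(t)$ for its half-plane and quarter-plane operators.

\begin{assumption}[Spectral gap condition]
\label{ass3D}
The symbol $H(t)$ is gapped for every $t\in\T$, that is, $H^1(t),\ldots,H^4(t)$ are invertible.
\end{assumption}

Under this assumption, $\{H^j(t)\}_{t\in\T}$ is a loop of self-adjoint Fredholm operators for $j=a,b,c,d$.
Its spectral flow is denoted by $\sfl_j(H)$.
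The number $n$ of negative eigenvalues of $H(z,w,t)$ is constant on $\T^3$.
The symbols $H(1)$ and $H(-1)$ are inversion-symmetric, so $n_-(\Gamma,t)$ is defined for $\Gamma\in\{\pm1\}^2$ and $t=\pm1$.

\begin{definition}[Symmetry-based indicator]
\[
	\mu_{3D}(H)=-\sum_{t=\pm1}\ \sum_{\Gamma\in\{\pm1\}^2}n_-(\Gamma,t) \mod 4 .
\]
\end{definition}

\begin{theorem}[Bulk-hinge correspondence]
\label{thm3D}
If Assumption~\ref{ass3D} holds, then $\mu_{3D}(H)$ is $0$ or $2$, and
\[
	\frac12\mu_{3D}(H)\equiv\sfl_a(H)+\sfl_b(H)\pmod 2 .
\]
\end{theorem}

\subsection{Reduction to finite range}
\label{Sect3.2}
The Fej\'er means of $H$ are Laurent polynomials converging uniformly to $H$.
They arise by multiplying the Fourier coefficients by an even real function, so they are Hermitian and have the same symmetry as $H$.
The norms $\|H^i(t)^{-1}\|$ are bounded in $t$, and compression does not increase norms.
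Hence Assumption~\ref{ass3D} holds along the straight segment from $H$ to any sufficiently close Fej\'er mean.
Along this segment the spectral flows are constant by homotopy invariance, and each $n_-(\Gamma,t)$ is constant as the rank of a continuously varying projection.
Multiplication by a positive number changes none of these integers either.
We may thus assume that $H$ is a Laurent polynomial with $\|H\|_\infty\le1$.

\subsection{Proof of Theorem~\ref{thm3D}}
Put $t=e^{\sqrt{-1}\theta}$, and let $C(\theta)$, $H_L(\theta)$ and $\nu_L(\theta,\lambda)$ be the objects of Sect.~\ref{Sect2} for the symbol $H(t)$.
Fix $\delta$ such that (\ref{gap}) holds for all $\theta$.
We evaluate $\sfl(C;[0,\pi])$ modulo $2$ in two ways.

Let $K(\theta)=H^a(t)\oplus H^b(t)$.
Since $H(t)^\vee=H(\bar t)$, formula (\ref{flip}) identifies $C(\theta)$ with $K(\theta)\oplus K(-\theta)$ through a unitary that does not depend on $\theta$.
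Therefore
\begin{equation}
\label{half}
\begin{aligned}
	\sfl(C;[0,\pi])&=\sfl(K;[0,\pi])-\sfl(K;[-\pi,0])\\
	&\equiv\sfl_a(H)+\sfl_b(H)\pmod 2 .
\end{aligned}
\end{equation}
The same identification shows that the eigenvalues of $C(0)$ and $C(\pi)$ in $[-\delta,\delta]$ have even multiplicities.

Next, choose $\theta_k$ and $\lambda_k$ as in (\ref{defsf}) for the path $C$ on $[0,\pi]$, and take $L$ large.
On the compact interval $[\theta_{k-1},\theta_k]$, the distance from $\lambda_k$ to $\sigma(C(\theta))$ has a positive lower bound.
By Proposition~\ref{propcount}(i), $\lambda_k$ is not an eigenvalue of $H_L(\theta)$ anywhere on this interval.
The eigenvalues of $H_L(\theta)$ are continuous in $\theta$, so
\begin{equation}
\label{horizontal}
	\nu_L(\theta_{k-1},\lambda_k)=\nu_L(\theta_k,\lambda_k)\qquad(1\le k\le m).
\end{equation}
Set $e(\theta,\lambda)=\nu_L(\theta,\lambda)-r(\theta,\lambda)$, with $r$ as in (\ref{defsf}).
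Proposition~\ref{propcount}(ii) gives
\begin{equation}
\label{vertical}
	e(\theta_k,\lambda_k)=e(\theta_k,\lambda_{k+1})\qquad(1\le k<m).
\end{equation}
Using first (\ref{horizontal}) and then (\ref{vertical}), we obtain
\[
	\sfl(C;[0,\pi])=\sum_{k=1}^m\bigl(e(\theta_{k-1},\lambda_k)-e(\theta_k,\lambda_k)\bigr)=e(0,\lambda_1)-e(\pi,\lambda_m).
\]
The ranks $r(0,\lambda_1)$ and $r(\pi,\lambda_m)$ are even.
Applying Proposition~\ref{propcount}(iii) to $H(1)$ and $H(-1)$, we conclude that
\begin{align*}
	\sfl(C;[0,\pi])&\equiv\nu_L(0,\lambda_1)+\nu_L(\pi,\lambda_m)\\
	&\equiv 2n-\frac12\sum_\Gamma n_-(\Gamma,1)-\frac12\sum_\Gamma n_-(\Gamma,-1)\pmod 2,
\end{align*}
where both sums are even.
Hence $\mu_{3D}(H)$ is even, and the last expression is $\frac12\mu_{3D}(H)$ modulo $2$.
Comparison with (\ref{half}) proves the theorem.
\qed

\section{Bulk-corner correspondence}
\label{Sect4}
We turn to two-dimensional systems with a chiral symmetry.
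Let $\Pi$ be a Hermitian unitary matrix with $\Pi I=-I\Pi$.
Let $H\colon\T^2\to M(N,\C)$ be continuous with Hermitian values, and suppose that
\[
	I H(z,w) I=H(\bar z,\bar w),\qquad \Pi H(z,w)\Pi=-H(z,w).
\]

\begin{assumption}[Spectral gap condition]
\label{ass2D}
The symbol $H$ is gapped, that is, $H^1,\ldots,H^4$ are invertible.
\end{assumption}

Each $H^j$ is then a self-adjoint Fredholm operator anticommuting with $\Pi$.
The Fredholm index of its off-diagonal block is $\ind_j(H)=\Tr(\Pi|_{\Ker H^j})$.
In particular,
\begin{equation}
\label{indker}
	\ind_j(H)\equiv\dim\Ker H^j\pmod 2 .
\end{equation}

\begin{definition}[Symmetry-based indicator]
\[
	\mu_{2D}(H)=-\sum_{\Gamma\in\{\pm1\}^2}n_-(\Gamma) \mod 4 .
\]
\end{definition}

\begin{theorem}[Bulk-corner correspondence]
\label{thm2D}
If Assumption~\ref{ass2D} holds, then $\mu_{2D}(H)$ is $0$ or $2$, and
\[
	\frac12\mu_{2D}(H)\equiv\ind_a(H)+\ind_b(H)\pmod 2 .
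\]
\end{theorem}

\begin{proof}
Fej\'er means preserve the chiral symmetry, and the Fredholm index is a homotopy invariant.
As in Sect.~\ref{Sect3.2}, we may therefore assume that $H$ is a Laurent polynomial with $\|H\|_\infty\le1$.
Choose $\lambda\in(0,\delta)$ with $\sigma(C)\cap[-\lambda,\lambda]\subset\{0\}$, and take $L$ large.

By the chiral symmetry, the eigenvalues of $H(z,w)$ and of $H_L$ are symmetric about $0$, with multiplicities.
Thus $N=2n$, and since $\lambda\notin\sigma(H_L)$ by Proposition~\ref{propcount}(i),
\[
	\nu_L(\lambda)+\nu_L(-\lambda)=2n(2L+1)^2 .
\]
By (\ref{flip}), $H^c$ and $H^d$ are unitarily equivalent to $H^a$ and $H^b$, respectively.
Proposition~\ref{propcount}(ii) then gives
\[
	\nu_L(\lambda)-\nu_L(-\lambda)=\dim\Ker C=2(\dim\Ker H^a+\dim\Ker H^b).
\]
Adding the two equations, dividing by two and using (\ref{indker}), we get
\[
	\nu_L(\lambda)\equiv n+\ind_a(H)+\ind_b(H)\pmod 2 .
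\]
On the other hand, Proposition~\ref{propcount}(iii) says that $\mu_{2D}(H)$ is even and that $\nu_L(\lambda)\equiv n+\frac12\mu_{2D}(H)$ modulo $2$.
The theorem follows.
\end{proof}

\section{Examples}
\label{Sect5}
The following examples are variants of those in \cite[Sect.~5]{Hay25}.
They are not needed for the proofs.

\subsection{Two-dimensional example}
For $s=\frac12$, let
\[
	h=\begin{pmatrix} zw & s & s\\ s & \bar z & 0\\ s & 0 & \bar w\end{pmatrix},\quad
	H=\begin{pmatrix}0&h^*\\ h&0\end{pmatrix},\quad
	\Pi=\begin{pmatrix}1_3&0\\0&-1_3\end{pmatrix},\quad
	I=\begin{pmatrix}0&1_3\\1_3&0\end{pmatrix}.
\]
Both symmetries hold, because $h(\bar z,\bar w)=h(z,w)^*$.
On a half plane or quarter plane $\Omega$, let $Z$ and $W$ be the compressions of multiplication by $z$ and $w$.
Then $Z$ commutes with $W$ and $W^*$.
Gaussian elimination at the entries $(2,1)$ and $(1,3)$ turns $h_\Omega$ into $1\oplus1\oplus S$, where
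\[
	S=ZZ^*W^*W-\tfrac14(Z^*+W^*).
\]
On the regions labeled $2$, $3$ and $b$ we have $ZZ^*=W^*W=1$, so $S$ is invertible.
Hence $H^2$, $H^3$ and $H^b$ are invertible, and so are $H^4$ and $H^1$ by (\ref{flip}).
On the region $a$, the operator $S$ is block triangular for the splitting into $x_1=0$ and $x_1\ge1$.
The first diagonal block is $-\frac14$ times the backward shift, and the second is invertible.
Thus Assumption~\ref{ass2D} holds, with $\ind_a(H)=1$ and $\ind_b(H)=0$.

On the $(-1)$-eigenspace of $I$, the matrix $H(\Gamma)$ acts as $-h(\Gamma)$.
So $n_-(\Gamma)$ is the number of positive eigenvalues of $h(\Gamma)$.
As $\det h=1-s^2(\bar z+\bar w)$ does not vanish for $0\le s\le\frac12$, we may count them at $s=0$.
We find $n_-(1,1)=3$, and $n_-(\Gamma)=1$ at the other three points.
Hence $\mu_{2D}(H)=2$, in agreement with Theorem~\ref{thm2D}.

\subsection{Three-dimensional example}
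With the same $H$, $\Pi$ and $I$, set
\[
	H'(z,w,e^{\sqrt{-1}\theta})=\frac{1+\cos\theta}{2}H(z,w)+\frac{1-\cos\theta}{2}I+\Pi\sin\theta .
\]
This symbol has the inversion symmetry of Sect.~\ref{Sect3}.
Since $\Pi$ anticommutes with the first two terms, the square of every compression of $H'(e^{\sqrt{-1}\theta})$ is at least $\sin^2\theta$.
Moreover, $H'(1)=H$ and $H'(-1)=I$.
It follows that Assumption~\ref{ass3D} holds and that the operators at the hinge $b$ are all invertible.
The eight numbers $n_-(\Gamma,t)$ add up to $6+12=18$, so $\mu_{3D}(H')=2$.
By Theorem~\ref{thm3D}, $\sfl_a(H')$ is odd.

\end{document}
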